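\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\sinc}{sinc}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\def\bR{\mathbb R}
\def\bZ{\mathbb Z}
\def\cB{\mathcal B}
\def\cD{\mathcal D}
\def\cK{\mathcal K}
\def\cL{\mathcal L}

\begin{document}

\title{Best Constants and Exact Asymptotics for Optimal Recovery of
Bandlimited Functions from Localized Oversampling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A function $f$ of unit energy, bandlimited to $[-\delta,\delta]$, can be
recovered on $[0,1]$ from the samples $f(j)$, $-n+1\le j\le n$, with a least
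worst-case error $\rho_{n,\delta}$. Huang and Zhang recently determined this
error up to a factor of about $71$. We find an exact formula for it and deduce
\[
\sqrt{1-\frac8{\pi^2}}\le
\frac{\sqrt n\,\rho_{n,\delta}}{\tan^{2n+1/2}(\delta/4)}<\sqrt{\frac2\pi},
\qquad 0<\delta\le\pi,\quad n\ge1,
\]
where both constants are best possible. We also prove that, uniformly in
$0<\delta\le\pi$,
\[
\rho_{n,\delta}^2\sim\Theta\bigl(n(\pi-\delta)\bigr)\,
\frac{\sin(\delta/2)}{\pi n}\tan^{4n}\frac\delta4,
\]
with an explicit function $\Theta$ that rises from $2/\pi$ to $1$. The optimal
algorithm turns out to be a regularized Shannon formula with a bounded window,
so it is stable under noise. For any number of consecutive samples and any real
target point, we give in closed form an error estimate and an algorithm that are
both within a factor $\sqrt2$ of the optimum. Finally, we obtain the best
constants for one-sided samples and show that Landau's extrapolation range
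cannot be enlarged.
\end{abstract}

\section{Introduction}

The sampling theorem \cite{Shannon} reconstructs a bandlimited function from
all of its integer samples. A computation can use only a finite block of them,
and optimal recovery \cite{MR} asks for the smallest error that can then be
guaranteed. The problem is governed by the prolate matrix of Slepian's discrete
concentration theory \cite{Slepian}. The order of the optimal error was found
recently in \cite{HZ}. This paper is about its value.

To state the problem, let $\cB_\delta$ be the space of continuous
$f\in L^2(\bR)$ whose Fourier transform is supported in $[-\delta,\delta]$. It
carries the $L^2(\bR)$ norm $\|f\|$ and has the reproducing kernel
$K_\delta(x,y)=\frac{\sin\delta(x-y)}{\pi(x-y)}$. For $0<\delta\le\pi$ and
$J_n=\{-n+1,\dots,n\}$, the least worst-case error on the unit ball, among all
methods that use $f|_{J_n}$, is \cite{MR,MXZ}
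\[
\rho_{n,\delta}=\max_{0\le x\le1}\rho_{n,\delta}(x),\qquad
\rho_{n,\delta}(x)=\sup\{|f(x)|:f\in\cB_\delta,\ \|f\|\le1,\ f|_{J_n}=0\}.
\]
Most explicit methods are regularized Shannon formulas
\begin{equation}\label{eq:shannon}
\sum_{j\in J_n}f(j)\sinc(x-j)\,\phi(x-j),\qquad
\sinc x=\frac{\sin\pi x}{\pi x},
\end{equation}
with a window $\phi$ that depends on $n$ and $\delta$. The following is known.
\begin{itemize}
\item Sinc windows \cite[1966]{Jagerman}, Gaussian windows \cite[2003]{Qian}
and sinh windows \cite[2022]{KPT} give errors $O(e^{-\gamma n})$ with
$\gamma=(\pi-\delta)/e$, $(\pi-\delta)/2$ and $\pi-\delta$, respectively.
\item Chen and Zhang \cite[2026]{CZ} pass the exponent $\pi-\delta$ by
minimizing the tail energy of the sampling kernel. The exponents they tabulate
remain below $2\log\cot(\delta/4)$.
\item Huang and Zhang \cite[2026]{HZ}, improving a lower bound from \cite{MXZ},
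show that $2\log\cot(\delta/4)$ is the optimal exponent. Their Theorem~2.5 is
\begin{equation}\label{eq:HZ}
c_*\le\frac{\sqrt n\,\rho_{n,\delta}}{\tan^{2n+1/2}(\delta/4)}\le C_*,
\qquad c_*\approx0.094,\quad C_*\approx6.74.
\end{equation}
They ask whether a stable formula \eqref{eq:shannon} can reach this order, and
whether such formulas have a counterpart for one-sided samples.
\end{itemize}

Our first objective is the optimal form of \eqref{eq:HZ}. We show in
Proposition~\ref{prop:exact} that the worst point is always $x=1/2$ and that
\begin{equation}\label{eq:exact}
\rho_{n,\delta}^2=\frac1\pi\int_0^\delta A_n(t)^2\,dt,\qquad
A_n(t):=\frac{\det[K_t(j,k)-K_t(j,1-k)]_{j,k=1}^n}
{\det[K_t(j,k)+K_t(j,1-k)]_{j,k=1}^n}.
\end{equation}
Theorem~\ref{thm:best} then identifies the best constants in \eqref{eq:HZ} as
\[
\sqrt{1-8/\pi^2}=0.435\ldots\qquad\text{and}\qquad\sqrt{2/\pi}=0.797\ldots.
\]
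To describe the asymptotics, let $\cD_\pm(u)$ be the Fredholm determinant
$\det(I-\mathsf K_\pm)$ on $L^2(0,u)$, where $\mathsf K_\pm$ has the kernel
$K_1(x,y)\pm K_1(x,-y)$, and set
\begin{equation}\label{eq:Theta}
\Theta(\sigma):=e^{2\sigma}\int_\sigma^\infty
\Bigl(\frac{\cD_+(u)}{\cD_-(u)}\Bigr)^2du,\qquad\sigma\ge0.
\end{equation}
Theorem~\ref{thm:asym} states that, as $n\to\infty$,
\[
\rho_{n,\delta}^2=\bigl(\Theta(n(\pi-\delta))+o(1)\bigr)
\frac{\sin(\delta/2)}{\pi n}\tan^{4n}\frac\delta4
\qquad\text{uniformly in }0<\delta\le\pi.
\]
Here $\Theta(0)=2/\pi$ and $\Theta(\infty)=1$, so the leading constant changes
in a layer of width $1/n$ below the critical bandwidth. The same method answers
the first question of \cite{HZ}, with stability understood as robustness to
noise in the samples. The optimal algorithm itself has the form
\eqref{eq:shannon} with $|\phi|\le e^{1/(4n)}$, and every linear formula of
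optimal order is stable (Theorem~\ref{thm:stable}).

Our second objective is to remove the restriction that the target lie in the
middle of the block. For $N$ consecutive samples, every $0<\delta\le\pi$ and
every real target point, Theorem~\ref{thm:line} gives an explicit quantity $H$
such that the optimal error lies between $H/\sqrt2$ and $H$. For fixed
$\delta<\pi$ the error is $H(1+O(1/N))$, uniformly on the real line. The upper
bound comes from Lagrange interpolation with explicit damping factors, and no
linear system has to be solved. This formula applies to one-sided data, and so
supplies the counterpart sought in the second question of \cite{HZ}.
Corollary~\ref{cor:rates} turns $H$ into elementary asymptotics and shows that
the range of exponentially accurate extrapolation found by Landau \cite{Landau}
is sharp.

Lastly, let $\rho^-_{n,\delta}(x)$ and $\rho^-_{n,\delta}$ be defined with
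$\{-n+1,\dots,0\}$ in place of $J_n$. By \cite[Theorem~3.4]{HZ}, the ratio of
$\rho^-_{n,\delta}$ to $\sqrt{\delta/\pi}\sin^n(\delta/2)$ lies between $1$ and
$4$. Theorem~\ref{thm:one} shows that the best constants are $1$ and
$\sqrt{\pi/2}$.

Two ideas carry the proofs.
\begin{itemize}
\item \emph{Differentiation in the bandwidth.} The optimal residual, evaluated
at the edge of the band, solves a Krein system in $\delta$. Burnol
\cite{Burnol} obtained such systems, with determinantal coefficients, for
Paley--Wiener spaces with prescribed imaginary zeros. For our real nodes the
coefficient is a multiple of a reflection coefficient on a circular arc. An
inequality of Magnus \cite{Magnus}, used in \cite{HZ} for one-sided samples,
therefore controls the two-sided problem as well.
\item \emph{An equivalent norm with an explicit kernel.} If $f$ vanishes at a
node $\xi$, then $|f|^2$ has a double zero there. Splitting each such zero into
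the simple zeros $\xi\pm\frac14$ changes $\int|f|^2$ by a factor between
$\frac12$ and $1$. The reproducing kernel of the new norm is hypergeometric.
\end{itemize}

Two questions are left open.
\begin{enumerate}
\item Is the uniform error $o(1)$ in Theorem~\ref{thm:asym} of order $1/n$?
\item What is the smallest constant that can replace $\sqrt2$ in
Theorem~\ref{thm:line}?
\end{enumerate}

\section{Exact error for two-sided localized recovery}\label{sec:two}

We center the samples and allow any number $N\ge1$ of them. Put
\[
X=\Bigl\{k-\frac{N-1}2:0\le k<N\Bigr\},\qquad
P(y)=\prod_{\xi\in X}(y-\xi),\qquad
E=\operatorname{span}\{e^{i\xi\omega}:\xi\in X\}.
\]
Write $\langle\cdot,\cdot\rangle_t$ and $\|\cdot\|_t$ for the inner product and
norm of $L^2(-t,t)$. By Plancherel's theorem, a linear formula
$\sum b_\xi f(\xi)$ for $f(y)$ has worst-case error
$(2\pi)^{-1/2}\|e^{iy\omega}-\sum b_\xi e^{i\xi\omega}\|_\delta$. The optimal
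error at $y\in\bR$ is
\[
R_{N,\delta}(y):=\sup\{|f(y)|:f\in\cB_\delta,\ \|f\|\le1,\ f|_X=0\}
=\frac1{\sqrt{2\pi}}\min_{p\in E}\|e^{iy\omega}-p\|_\delta .
\]
Thus $\rho_{n,\delta}(x)=R_{2n,\delta}(x-\frac12)$ and
$\rho^-_{n,\delta}(x)=R_{n,\delta}(x+\frac{n-1}2)$.

\subsection{A differential equation in the bandwidth}

For $t>0$, the following objects are taken with respect to
$\langle\cdot,\cdot\rangle_t$. Let $T_t$ be the Gram matrix of the basis
$(e^{i\xi\omega})$ of $E$, let $(d_\xi)$ be the dual basis, and let $k_t$ be the
reproducing kernel of $E$. Let
\[
r_y(\omega)=e^{iy\omega}-\sum_{\xi\in X}b_\xi(y)e^{i\xi\omega}
\]
be the residual of the orthogonal projection onto $E$, so that the $b_\xi(y)$
are the optimal weights. Inner products of exponentials are real. Hence $T_t$
and $b_\xi(y)$ are real, and $u(-\omega)=\overline{u(\omega)}$ for $u=r_y$ and
$u=d_\xi$. The kernel $k_t$ is real because $E$ is closed under conjugation.
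Define
\[
z_y(t)=r_y(t),\qquad \kappa_\xi(t)=d_\xi(t),\qquad
V(t)=2(-1)^{N-1}k_t(t,-t).
\]
Since $T_t$ is odd and entire in $t$, the function $V$ is odd, meromorphic, and
analytic for $t>0$.

\begin{lemma}[Krein system]\label{lem:krein}
Let $y\in\bR$ and $\xi\in X$. The function $z_y$ solves
\begin{equation}\label{eq:krein}
z'=iyz+(-1)^NV\bar z,
\end{equation}
and $\kappa_\xi$ solves the same equation with $y=\xi$. Moreover,
\begin{equation}\label{eq:int}
R_{N,\delta}(y)^2=\frac1\pi\int_0^\delta|z_y|^2\,dt,\qquad
(y-\xi)\,b_\xi(y)=2\im(z_y\overline{\kappa_\xi}),
\end{equation}
and, as $t\downarrow0$,
\begin{equation}\label{eq:small}
V(t)=\frac Nt+O(t),\qquad
z_y(t)=(it)^N\Bigl(\frac{P(y)}{(2N-1)!!}+o(1)\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
Let $u=r_y$, or let $u=d_\xi$ and $y=\xi$. In both cases
$\partial_\omega u-iyu$ and $\partial_tu$ lie in $E$. For fixed $p\in E$, the
number $\langle u,p\rangle_t$ does not depend on $t$, and
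$\langle u,p'\rangle_t=-iy\langle u,p\rangle_t$. Integration by parts and
differentiation in $t$ therefore give
\begin{align*}
\langle\partial_\omega u-iyu,p\rangle_t
&=u(t)\overline{p(t)}-u(-t)\overline{p(-t)},\\
\langle\partial_tu,p\rangle_t&=-u(t)\overline{p(t)}-u(-t)\overline{p(-t)}.
\end{align*}
Adding these identities and taking $p=k_t(\cdot,t)$ proves \eqref{eq:krein}.
The first identity with $u=r_y$ and $p=d_\xi$ is the formula for $b_\xi(y)$.
Since $r_y\perp\partial_tr_y$, we have $\frac d{dt}\|r_y\|_t^2=2|z_y|^2$, which
completes \eqref{eq:int}.

The space $E$ is the kernel of $P(-i\,d/d\omega)$. It therefore has a basis
$\omega^j+O(\omega^N)$, $0\le j<N$, and $e^{iy\omega}$ is congruent modulo $E$
to $P(y)(i\omega)^N/N!+O(\omega^{N+1})$. Rescale $(-t,t)$ to $(-1,1)$. As
$t\downarrow0$, the space $E$ converges to the polynomials of degree less than
$N$. Expanding in Legendre polynomials gives
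\[
t\,k_t(t,-t)\to\sum_{j<N}(-1)^j(j+\tfrac12)=(-1)^{N-1}N/2 .
\]
Likewise $z_y/(it)^N$ tends to $P(y)/N!$ times the value at $1$ of the monic
Legendre polynomial of degree $N$, which is $N!/(2N-1)!!$.
\end{proof}

\subsection{Upper and lower bounds for the coefficient}

Let $\Phi_{N,t}$ be the monic polynomial of degree $N$ orthogonal for arc length
on $\{e^{i\omega}:|\omega|\le t\}$. We use the inequality of Magnus
\cite[Theorem~1.2]{Magnus}, in the normalization of \cite[Lemma~3.3]{HZ}:
\begin{equation}\label{eq:magnus}
0<|\Phi_{N,t}(0)|<\cos(t/2),\qquad N\ge1,\quad 0<t<\pi .
\end{equation}
The coefficient $V$ will be compared with
\[
U(t):=\frac N{2\sin(t/2)}=\frac d{dt}\log\tan^N\frac t4 .
\]

\begin{lemma}[Upper bound]\label{lem:upper}
For $0<t<\pi$ we have $V(t)=N|\Phi_{N,t}(0)|/\sin t$ and $0<V(t)<U(t)$.
\end{lemma}

\begin{proof}
Put $y_1=(N+1)/2$. Then
$r_{y_1}(\omega)=e^{-i(N-1)\omega/2}\Phi_{N,t}(e^{i\omega})$. Let
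$\psi=e^{-i\omega/2}r_{y_1}/\|r_{y_1}\|_t$. In this notation the
Christoffel--Darboux formula \cite[Section~2.2]{Simon} reads
$k_t(\omega,\eta)\sin\frac{\omega-\eta}2
=\im(\psi(\omega)\overline{\psi(\eta)})$. Hence
\begin{equation}\label{eq:CD}
V\sin t=2(-1)^{N-1}\im\bigl(\psi(t)^2\bigr).
\end{equation}
The function $\bar\psi$ is orthogonal to $e^{i(k-N/2)\omega}$ for $1\le k\le N$,
and $\langle e^{-iN\omega/2},\bar\psi\rangle_t=\|r_{y_1}\|_t$. So only the
lowest frequency of $\psi'$ contributes to
\[
2i\im\bigl(\psi(t)^2\bigr)=\int_{-t}^t(\psi^2)'\,d\omega
=2\langle\psi',\bar\psi\rangle_t=-iN\Phi_{N,t}(0).
\]
Now \eqref{eq:magnus} gives $0<|V|<U$, and \eqref{eq:small} fixes the sign.
\end{proof}

\begin{lemma}[Lower bound]\label{lem:lower}
For $0<t<\pi$,
\[
\int_0^t(U-V)\le\frac{\max\{1,\tan(t/2)\}}N .
\]
\end{lemma}

\begin{proof}
Write $\tau=\tan(t/2)$ and $W=V\sin t$, so that $0<W<N\cos(t/2)$. Let
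\begin{equation}\label{eq:zeta}
\zeta=2(-1)^N\psi(t)^2=2(-1)^Ne^{-it}z_{y_1}^2/\|r_{y_1}\|_t^2 .
\end{equation}
By \eqref{eq:CD}, $W=-\im\zeta$. Thus $\zeta=|\zeta|e^{-i\theta}$ with
$0<\theta<\pi$. Lemma~\ref{lem:krein} gives
$\zeta'=iN\zeta+2V|\zeta|e^{-it}-|\zeta|\zeta$. Set
\[
L=\frac{W-N\cos\theta}{\sin\theta},\qquad
Y=\frac{N-W\cos\theta}{\sin\theta}>0 .
\]
Then $W^2+Y^2=N^2+L^2$ and $L+Y\cos\theta=W\sin\theta$. The imaginary parts of
$\zeta'$ and $\zeta'/\zeta$ give
\[
W'=LW,\qquad
\theta'=-N+2V\sin(t-\theta)=W\cos\theta-(Y+2W\cot t)\sin\theta .
\]
Differentiating the definitions, we get $L'\sin\theta=LW+Y\theta'$ and
$Y'\sin\theta=L(\theta'-W\cos\theta)$. Therefore
\begin{equation}\label{eq:system}
Y'=-L(Y+2W\cot t),\qquad
L'=W^2-Y^2-2WY\cot t=-\frac{(Y-\tau W)(W+\tau Y)}\tau .
\end{equation}
Consider
\[
h:=WY+W^2\cot t-\frac{N^2}{2\tau}=\frac{L^2-(Y-\tau W)^2}{2\tau}.
\]
The first expression and \eqref{eq:system} give $h'=U^2-V^2>0$. Near $0$ the
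function $W$ is even and analytic with $W(0)=N$. Hence $L=O(t)$, $Y=O(t)$ and
$h(0+)=0$. It follows that $0<h\le L^2/(2\tau)$ on $(0,\pi)$. In particular,
$L$ never vanishes there.

By Lemma~\ref{lem:upper}, $Y^2-\tau^2W^2=L^2+N^2-(1+\tau^2)W^2>L^2$. For
$t\ge\pi/2$ we also have
\[
2\tau(W+\tau Y)-(1+\tau^2)(Y+\tau W)=(\tau^2-1)(Y-\tau W)\ge0 .
\]
Hence, on $[\pi/2,\pi)$,
\[
\Bigl(\frac1L\Bigr)'
=\frac{Y^2-\tau^2W^2}{\tau L^2}\cdot\frac{W+\tau Y}{Y+\tau W}
\ge\frac{1+\tau^2}{2\tau^2}=-\Bigl(\frac1\tau\Bigr)'.
\]
Since $W$ is analytic at $\pi$ and vanishes there, $1/L=W/W'\to0$ as
$t\uparrow\pi$. So $1/L+1/\tau\le0$, which gives $|L|\le\tau$ and $h\le\tau/2$
on $[\pi/2,\pi)$. As $h$ increases, $h\le\frac12\max\{1,\tau\}$ on $(0,\pi)$.
The lemma follows from $U-V\le h'/U\le2h'/N$.
\end{proof}

\subsection{Sharp estimates}

For the rest of this section $N=2n$. The product formula for $\cos(\pi/4)$
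shows that
\[
\alpha_n:=\prod_{k=0}^{n-1}\frac{(4k+2)^2}{(4k+1)(4k+3)}\uparrow\sqrt2,
\qquad \alpha_n=\sqrt2+O(1/n).
\]

\begin{proposition}[Exact error]\label{prop:exact}
For $n\ge1$ and $0<\delta\le\pi$ we have
$\rho_{n,\delta}=\rho_{n,\delta}(1/2)$, formula \eqref{eq:exact} holds, and
\begin{equation}\label{eq:profile}
\sin\pi x\le\frac{\rho_{n,\delta}(x)}{\rho_{n,\delta}}
\le e^{1/(4n)}\sin\pi x,\qquad 0\le x\le1 .
\end{equation}
The function $a_n(t):=A_n(t)\cot^{2n}(t/4)$ decreases strictly from
$a_n(0+)=\alpha_n$ to $a_n(\pi)=1$, and
\begin{equation}\label{eq:an}
a_n(t)\ge\alpha_n\exp\Bigl(-\frac{\max\{1,\tan(t/2)\}}{2n}\Bigr),
\qquad 0<t<\pi .
\end{equation}
\end{proposition}

\begin{proof}
The numerator and denominator of $A_n$ are the Gram determinants in $L^2(-t,t)$
of $\pi^{-1/2}\sin\xi\omega$ and of $\pi^{-1/2}\cos\xi\omega$, $0<\xi\in X$.
Their logarithmic derivatives are $2k_t^{\rm o}(t,t)$ and $2k_t^{\rm e}(t,t)$,
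where $k_t^{\rm o}$ and $k_t^{\rm e}$ are the kernels of the odd and even parts
of $E$. Since $k_t(t,-t)=k_t^{\rm e}(t,t)-k_t^{\rm o}(t,t)$, we get
$A_n'=VA_n$. Also $A_n(\pi)=1$.

The nodes are half-odd integers and the weights are real, so
$\re z_y(\pi)=\cos\pi y$. By symmetry $z_0$ is real. Thus $z_0'=Vz_0$ and
$z_0(\pi)=1$, which means that $z_0=A_n$. Now $(\log a_n)'=V-U$, and the
assertions on $a_n$ follow from \eqref{eq:small} and Lemmas~\ref{lem:upper}
and~\ref{lem:lower}.

Every solution of \eqref{eq:krein} satisfies $|(|z|^2)'|\le2V|z|^2$. Hence
\begin{equation}\label{eq:mono}
|z|/A_n\ \text{is nonincreasing and}\ |z|A_n\ \text{is nondecreasing on }(0,\pi].
\end{equation}
Comparing with the two ends of the interval gives
\begin{equation}\label{eq:sandwich}
|\cos\pi y|\le\frac{|z_y(t)|}{A_n(t)}\le\Bigl|\frac{P(y)}{P(0)}\Bigr|
=\prod_{k=0}^{n-1}\Bigl|1-\frac{4y^2}{(2k+1)^2}\Bigr| .
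\end{equation}
For $|y|\le\frac12$ the product is at most $1$. By \eqref{eq:int}, the midpoint
is therefore the worst point and \eqref{eq:exact} holds. For such $y$, the
product formula for the cosine also gives
\begin{equation}\label{eq:cos}
\Bigl|\frac{P(y)}{P(0)}\Bigr|
\le\cos\pi y\prod_{k\ge n}\Bigl(1+\frac1{4k(k+1)}\Bigr)
\le e^{1/(4n)}\cos\pi y .
\end{equation}
With $y=x-\frac12$ this proves \eqref{eq:profile}.
\end{proof}

\begin{theorem}[Best constants]\label{thm:best}
For each $n\ge1$, the ratio $n\rho_{n,\delta}^2/\tan^{4n+1}(\delta/4)$
decreases strictly in $\delta\in(0,\pi]$, from
$\frac{4n\alpha_n^2}{\pi(4n+1)}$ to
$\frac{2n}{\pi^2}\sum_{k\ge n}(k+\frac12)^{-2}$. Consequently,
\[
\sqrt{1-\frac8{\pi^2}}\;\frac{\tan^{2n+1/2}(\delta/4)}{\sqrt n}
\le\rho_{n,\delta}<
\sqrt{\frac2\pi}\;\frac{\tan^{2n+1/2}(\delta/4)}{\sqrt n}
\]
for all $n\ge1$ and $0<\delta\le\pi$, and neither constant can be improved.
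\end{theorem}

\begin{proof}
Put $q=\tan(\delta/4)$ and substitute $\tan(t/4)=qu$ in \eqref{eq:exact}:
\[
\frac{n\rho_{n,\delta}^2}{q^{4n+1}}
=\frac{4n}\pi\int_0^1\frac{a_n(4\arctan qu)^2}{1+q^2u^2}\,u^{4n}\,du .
\]
The integrand decreases strictly in $q$. The limit at $q=0$ is
$4n\alpha_n^2/(\pi(4n+1))$, which increases to $2/\pi$ with $n$. At
$\delta=\pi$ the sampling theorem gives
\[
n\rho_{n,\pi}^2=n\sum_{j\notin J_n}\sinc^2(\tfrac12-j)
=\frac{2n}{\pi^2}\sum_{k\ge n}\frac1{(k+\frac12)^2}
=\frac2{\pi^2}\int_0^\infty\frac{u/(2n)}{\sinh(u/(2n))}\,e^{-u}\,du .
\]
This increases with $n$, from $1-8/\pi^2$ at $n=1$ to the limit $2/\pi^2$.
\end{proof}

\begin{theorem}[Uniform asymptotics]\label{thm:asym}
Define $\Theta_n(\delta)$ by
\[
\rho_{n,\delta}^2=\Theta_n(\delta)\,\frac{\sin(\delta/2)}{\pi n}
\tan^{4n}\frac\delta4 .
\]
There is an absolute constant $C$ such that
$1-\frac C{n(\pi-\delta)}\le\Theta_n(\delta)<1$ for $n\ge1$ and
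$0<\delta<\pi$. The function $\Theta$ in \eqref{eq:Theta} is nondecreasing, with
$\Theta(0)=2/\pi$ and $\Theta(\infty)=1$, and
\[
\lim_{n\to\infty}\ \sup_{0<\delta\le\pi}
\bigl|\Theta_n(\delta)-\Theta(n(\pi-\delta))\bigr|=0 .
\]
\end{theorem}

\begin{proof}
The substitution $\tan(t/4)=e^{-u/(2n)}\tan(\delta/4)$ in \eqref{eq:exact} gives
\begin{equation}\label{eq:laplace}
\Theta_n(\delta)=\int_0^\infty a_n(t)^2\,\frac{\sin(t/2)}{\sin(\delta/2)}\,
e^{-2u}\,du,\qquad
e^{-u/(2n)}\le\frac{\sin(t/2)}{\sin(\delta/2)}\le1 .
\end{equation}
Hence $\frac{2n}{4n+1}a_n(\delta)^2\le\Theta_n(\delta)<1$, and the first
assertion follows from \eqref{eq:an}.

Next let $t=\pi-u/n$. Each Gram matrix in $A_n(t)$ is the identity minus the
Gram matrix on the gap $t<|\omega|<\pi$. For $\xi\in X$ we have
$\sin\xi(\pi-v)=\pm\cos\xi v$ and $\cos\xi(\pi-v)=\pm\sin\xi v$. So the
numerator of $A_n(t)$ is the Fredholm determinant on $L^2(0,u)$ of the kernel
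\[
\frac2{\pi n}\sum_{0<\xi\in X}\cos\frac{\xi x}n\cos\frac{\xi y}n ,
\]
and the denominator is the same with sines. These Riemann sums converge locally
uniformly to $K_1(x,y)\pm K_1(x,-y)$. The operators $\mathsf K_\pm$ have norm
less than $1$, so $\cD_\pm>0$. Since $\cot^{2n}(t/4)\to e^u$,
\[
a_n(\pi-u/n)\to a(u):=e^u\,\cD_+(u)/\cD_-(u)
\]
locally uniformly in $u\ge0$. By Proposition~\ref{prop:exact}, $a$ is
nondecreasing and $\sqrt2e^{-1/u}\le a(u)\le\sqrt2$. Therefore
$\Theta(\sigma)=\int_0^\infty a(\sigma+u)^2e^{-2u}du$ is continuous and
nondecreasing, and it tends to $1$.

By compactness, it remains to show that $\Theta_n(\delta_n)\to\Theta(\sigma)$
along any subsequence with $n(\pi-\delta_n)\to\sigma\in[0,\infty]$. For
$\sigma=\infty$ this follows from the first assertion. For finite $\sigma$ we
have $n(\pi-t)\to\sigma+u$ in \eqref{eq:laplace}, and dominated convergence
applies. Finally, $\Theta(0)=\lim\pi n\rho_{n,\pi}^2=2/\pi$.
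\end{proof}

\begin{remark}[Relation to gap probabilities]
The determinants in \eqref{eq:exact} and \eqref{eq:Theta} are gap probabilities
of random matrix theory. Nonlinear differential relations for the arc, of which
\eqref{eq:system} is a version, appear in \cite{TW,Magnus}. The limit
$a(\infty)=\sqrt2$ is known: it follows from Dyson's asymptotics for $\cD_\pm$,
proved by Ehrhardt \cite{Ehrhardt}. Lemma~\ref{lem:lower} provides an explicit
bound for every finite $n$.
\end{remark}

\subsection{Stability}

We now index the optimal weights by the original nodes, so that the optimal
algorithm is $\sum_{j\in J_n}b_j(x)f(j)$.

\begin{theorem}[Stability of optimal formulas]\label{thm:stable}
Let $n\ge1$, $0<\delta\le\pi$ and $0\le x\le1$.
\begin{enumerate}
\item[(i)] We have $|b_j(x)|\le e^{1/(4n)}|\sinc(x-j)|$. Thus the optimal
algorithm has the form \eqref{eq:shannon} with $|\phi|\le e^{1/(4n)}$.
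\item[(ii)] If $\sum_{j\in J_n}\tilde b_jf(j)$ has worst-case error at most
$M\rho_{n,\delta}$ at $x$, then
$\sum_j|\tilde b_j-b_j(x)|^2\le M^2/(\pi n)$. Hence, with an absolute constant
$C$,
\[
\Bigl(\sum_j|\tilde b_j|^2\Bigr)^{1/2}\le e^{1/(4n)}+\frac M{\sqrt{\pi n}},
\qquad
\sum_j|\tilde b_j|\le\frac2\pi\log n+C+M .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Since $T_\pi=2\pi I$, we have $|\kappa_\xi(\pi)|=1/(2\pi)$. So
\eqref{eq:mono} gives $|\kappa_\xi|\le1/(2\pi A_n)$ on $(0,\pi]$. For
$|y|<\frac12$, formulas \eqref{eq:int}, \eqref{eq:sandwich} and \eqref{eq:cos}
yield
\[
|b_\xi(y)|\le\frac{2|z_y||\kappa_\xi|}{|y-\xi|}
\le e^{1/(4n)}\frac{\cos\pi y}{\pi|y-\xi|}=e^{1/(4n)}|\sinc(y-\xi)| .
\]
At $x=0$ and $x=1$ the algorithm interpolates. The intervals $(-j,1-j)$ are
disjoint, so we may define $\phi(x-j)=b_j(x)/\sinc(x-j)$ on them and $\phi=1$ at
the integers. (The window may jump at the integers, but $\phi\sinc$ is
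continuous.) This proves (i).

With $\kappa=(\kappa_\xi)=T_t^{-1}(e^{i\xi t})_{\xi}$, we have
$(T_t^{-1})'=-2\re(\kappa\kappa^*)$. Since $a_n\ge1$ and $2U\ge N$,
\[
\|(T_t^{-1})'\|\le\frac N{2\pi^2}\cot^{2N}\frac t4
\le-\frac1{2\pi}\frac d{dt}\cot^{2N}\frac t4 .
\]
Integration over $[\delta,\pi]$ gives
$2\pi\|T_\delta^{-1}\|\le\cot^{4n}(\delta/4)$. By Pythagoras' theorem,
$(\tilde b-b)^*T_\delta(\tilde b-b)\le2\pi M^2\rho_{n,\delta}^2$. The first
bound in (ii) follows because $\Theta_n<1$ on $(0,\pi]$ by \eqref{eq:laplace}.
The other two follow from (i) and Cauchy--Schwarz, using
$\sum_j\sinc^2(x-j)\le1$ and $\sum_{j\in J_n}|\sinc(x-j)|\le\frac2\pi\log n+O(1)$.
\end{proof}

\section{Optimal recovery at an arbitrary point}\label{sec:line}

Now $N\ge1$ and $y\in\bR$ are arbitrary. Replacing $V$ by $U$ in
\eqref{eq:krein} leads to the following functions of $t\in[0,2\pi]$:
\begin{align*}
F_y(t)&={}_2F_1\bigl(2y,-2y;N+\tfrac12;\sin^2\tfrac t4\bigr),\\
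G_y(t)&=\frac{2y\sin(t/2)}{2N+1}\,
{}_2F_1\bigl(1+2y,1-2y;N+\tfrac32;\sin^2\tfrac t4\bigr).
\end{align*}
Both series converge uniformly in $t$ and locally uniformly in
$y\in\mathbb C$. The standard facts on hypergeometric functions and Jacobi
polynomials used below are in \cite{AAR}. Put $\mu(t)=\tan^{2N}(t/4)$,
$\gamma_N=4^N/\Gamma(N+\frac12)^2$, and
\[
S_t(y,v)=\int_0^t\mu\,(F_yF_v+G_yG_v),\qquad
\Omega_t(y,v)=F_y(t)F_v(2\pi-t)-G_y(t)G_v(2\pi-t).
\]
The error estimate and the algorithm are
\begin{align}
H_{N,\delta}(y)&:=\frac{2^N|P(y)|}{\Gamma(N+\frac12)}
\Bigl(\int_0^\delta\tan^{2N}\frac t4\,
\bigl(F_y(t)^2+G_y(t)^2\bigr)\,dt\Bigr)^{1/2},\label{eq:H}\\
\cL f(y)&:=\sum_{\xi\in X}f(\xi)\,\frac{P(y)}{P'(\xi)(y-\xi)}\,
\frac{\Omega_\delta(y,\xi)}{\Omega_\delta(\xi,\xi)}.\label{eq:L}
\end{align}
For the proofs we also need
\[
Q(v)=P(v-\tfrac14)P(v+\tfrac14),\qquad
w(v)=\frac{Q(v)}{P(v)^2}=\prod_{\xi\in X}\Bigl(1-\frac1{16(v-\xi)^2}\Bigr).
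\]
The lattice $\frac14+\frac12\bZ$ consists of the $2N$ zeros of $Q$ and the set
\[
\Lambda=\{\pm\tfrac12(N+\tfrac12+k):k=0,1,\dots\},
\]
on which $0<w<1$.

\subsection{Upper bound: an explicit formula}

\begin{lemma}[The hypergeometric system]\label{lem:hyp}
Let $0<t<2\pi$. Then
\begin{gather}
F_y'=-yG_y,\qquad G_y'=yF_y-2UG_y,\label{eq:FG}\\
\mu\,(F_yG_v-G_yF_v)=(v-y)S_t(y,v),\label{eq:CD2}\\
|F_v(t)|+|G_v(t)|\le C_{N,t}(1+|v|)^{-N}e^{t|\im v|},\qquad v\in\mathbb C,
\label{eq:growth}\\
\pi\gamma_NQ(y)\,\Omega_t(y,y)=(-1)^N\cos2\pi y.\label{eq:wr}
\end{gather}
For $\lambda\in\Lambda$ and $\epsilon=(-1)^N\sin2\pi\lambda$ we have
$F_\lambda(2\pi-t)=\epsilon\mu(t)G_\lambda(t)$ and
\begin{equation}\label{eq:eig}
\Omega_t(y,\lambda)=\epsilon(\lambda-y)S_t(y,\lambda),\qquad
S_{2\pi}(\lambda,\lambda)=\frac2{\gamma_NQ(\lambda)}.
\end{equation}
\end{lemma}

\begin{proof}
The first equation in \eqref{eq:FG} is termwise differentiation. The second is
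the hypergeometric equation, which in the variable $t$ reads
$F''+2UF'+y^2F=0$. Since $\mu'=2U\mu$, both sides of \eqref{eq:CD2} have the
same derivative, and both vanish at $t=0$.

Termwise integration of
$\cos v\omega={}_2F_1(2v,-2v;\frac12;\sin^2\frac\omega4)$ gives the
Mehler--Dirichlet type formula
\[
F_v(t)=\frac{C_N}{\sin^{2N-1}(t/4)}\int_{-t}^t
\Bigl(\sin^2\frac t4-\sin^2\frac\omega4\Bigr)^{N-1}\cos\frac\omega4\;
e^{iv\omega}\,d\omega .
\]
Integrating by parts $N$ times bounds $F_v$ as in \eqref{eq:growth}.
Differentiating in $t$ and integrating by parts $N-1$ times bounds
$G_v=-F_v'/v$.

By \eqref{eq:FG} and $U(2\pi-t)=U(t)$, the quantity $\Omega_t(y,y)$ does not
depend on $t$. Letting $t\downarrow0$ and using Gauss's sum, we find
\[
\Omega_t(y,y)=F_y(2\pi)
=\frac{\Gamma(N+\frac12)^2}{\Gamma(N+\frac12-2y)\Gamma(N+\frac12+2y)} .
\]
By the reflection formula the denominator is $(-4)^N\pi Q(y)/\cos2\pi y$. This
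proves \eqref{eq:wr}.

The map $(F,G)\mapsto\mu^{-1}\bigl(G(2\pi-\cdot),F(2\pi-\cdot)\bigr)$ is an
involution on the solutions of \eqref{eq:FG}. The determinant of
$(F_\lambda,G_\lambda)$ and its image is $\Omega_t(\lambda,\lambda)/\mu$, which
is zero. So the image equals $\epsilon(F_\lambda,G_\lambda)$ for some sign
$\epsilon$, and \eqref{eq:CD2} gives the first formula in \eqref{eq:eig}.
Differentiate that formula in $y$ at $y=\lambda$ and let $t\uparrow2\pi$. Since
$\Omega_t(y,\lambda)\to F_y(2\pi)$ locally uniformly in $y\in\mathbb C$,
\eqref{eq:wr} yields
\[
\epsilon\,S_{2\pi}(\lambda,\lambda)
=\frac{2(-1)^N\sin2\pi\lambda}{\gamma_NQ(\lambda)} .
\]
As $S_{2\pi}(\lambda,\lambda)$ and $Q(\lambda)$ are positive, this determines
$\epsilon$ and completes the proof.
\end{proof}

Let $Z_\delta=\{f\in\cB_\delta:f|_X=0\}$ and define
\[
[f,g]=\frac12\sum_{\lambda\in\Lambda}w(\lambda)f(\lambda)\overline{g(\lambda)},
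\qquad \cK_y(v)=\gamma_NP(y)P(v)S_\delta(y,v).
\]
By \eqref{eq:CD2}, \eqref{eq:growth} and the Paley--Wiener theorem,
$\cK_y\in Z_\delta$. On the real line $\cK_y(v)=O(1/(1+|v|))$, locally
uniformly in $y$.

\begin{lemma}[Error identity]\label{lem:id}
For $0<\delta\le\pi$, $f\in\cB_\delta$ and $y\in\bR$,
\begin{equation}\label{eq:id}
f(y)-\cL f(y)=[f,\cK_y].
\end{equation}
Consequently $[\cK_y,\cK_y]=\cK_y(y)=H_{N,\delta}(y)^2$ and
$|f(y)-\cL f(y)|\le H_{N,\delta}(y)\|f\|$.
\end{lemma}

\begin{proof}
By continuity we may assume $4y\notin\bZ$. The function
\[
\Psi(v)=\frac{f(v)Q(v)\Omega_\delta(y,v)}{P(v)}
-\sum_{\xi\in X}\frac{f(\xi)Q(\xi)\Omega_\delta(y,\xi)}{P'(\xi)\cos2\pi\xi}\,
\frac{\cos2\pi v}{v-\xi}
\]
is entire, because the poles cancel. By \eqref{eq:growth} it is square
integrable on $\bR$ and has exponential type at most $\delta+(2\pi-\delta)$. So
it equals its Shannon series on $\frac14+\frac12\bZ$, where $\cos2\pi v=0$. With
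\eqref{eq:eig} this gives
\[
\Psi(y)=\frac{\cos2\pi y}{2\pi}\sum_{\lambda\in\Lambda}
\Psi(\lambda)\frac{\sin2\pi\lambda}{\lambda-y}
=\frac{(-1)^N\cos2\pi y}{2\pi}\sum_{\lambda\in\Lambda}
\frac{f(\lambda)Q(\lambda)}{P(\lambda)}S_\delta(y,\lambda).
\]
Multiply by $(-1)^N\pi\gamma_NP(y)/\cos2\pi y$. The right side becomes
$[f,\cK_y]$. By \eqref{eq:wr}, used at $y$ and at each $\xi$, the left side
becomes $f(y)-\cL f(y)$. This proves \eqref{eq:id}. Taking $f=\cK_y$ gives the
second assertion. The last one follows from Cauchy--Schwarz, since Parseval's
identity on $\frac14+\frac12\bZ$ gives $[f,f]\le\|f\|^2$.
\end{proof}

\subsection{Lower bound: comparison of norms}

The second part of the next lemma uses Landau's theorem
\cite[Theorem~1 and Corollary]{Landau}, which is proved again in
\cite[Section~3.1]{HZ}. It says that for $0<\delta_0<\pi$ and
$1<\eta_0<\csc(\delta_0/2)$ there are $C_0,c_0>0$ with
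\begin{equation}\label{eq:landau}
R_{N,\delta_0}(y)\le C_0e^{-c_0N}\qquad\text{for }|y|\le\eta_0(N-1)/2 .
\end{equation}

\begin{lemma}[Equivalent norms]\label{lem:norm}
If $0<\delta\le\pi$ and $f\in Z_\delta$, then $[f,f]\ge\frac12\|f\|^2$. If
moreover $\delta\le\delta_0<\pi$, then $[f,f]\ge(1-C/N)\|f\|^2$, where $C$
depends only on $\delta_0$.
\end{lemma}

\begin{proof}
The functions $f_\pm(v)=f(v)P(v\pm\frac14)/P(v)$ belong to $\cB_\delta$, and
$f_+\overline{f_-}=w|f|^2$ on $\bR\setminus X$. Compute their inner product by
Parseval's identity, once on $\frac14+\frac12\bZ$ and once on $\frac N2+\bZ$.
The result is
\[
[f,f]=\sum_{v\in N/2+\bZ}w(v)|f(v)|^2,\qquad\text{while}\qquad
\|f\|^2=\sum_{v\in N/2+\bZ}|f(v)|^2 .
\]
For such $v$, the numbers $v-\xi$ are distinct half-odd integers. Hence
\[
w(v)>\prod_{k\in\bZ}\Bigl(1-\frac1{(4k+2)^2}\Bigr)=\cos^2\frac\pi4=\frac12 .
\]
For the second assertion, let $N\ge2$ and fix $\eta_0$ as in \eqref{eq:landau}.
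The points with $|v|\le\eta_0(N-1)/2$ contribute $O(Ne^{-2c_0N})\|f\|^2$ to
either sum. At all other points $1-w(v)\le\frac1{16}\sum_\xi(v-\xi)^{-2}=O(1/N)$.
\end{proof}

\subsection{Sharp estimates}

\begin{theorem}[The error on the whole line]\label{thm:line}
For all $N\ge1$, $0<\delta\le\pi$ and $y\in\bR$,
\[
\frac{H_{N,\delta}(y)}{\sqrt2}\le R_{N,\delta}(y)
\le\sup_{f\in\cB_\delta,\ \|f\|\le1}|f(y)-\cL f(y)|\le H_{N,\delta}(y).
\]
For each $\delta_0<\pi$ we have $R_{N,\delta}(y)=H_{N,\delta}(y)(1+O(1/N))$,
uniformly in $y\in\bR$ and $0<\delta\le\delta_0$.
\end{theorem}

\begin{proof}
The upper bounds come from Lemma~\ref{lem:id}. For $y\in X$ all terms vanish.
For other $y$, the function $\cK_y\in Z_\delta$ gives
\[
R_{N,\delta}(y)\ge\frac{\cK_y(y)}{\|\cK_y\|}
=H_{N,\delta}(y)\,\frac{[\cK_y,\cK_y]^{1/2}}{\|\cK_y\|},
\]
and Lemma~\ref{lem:norm} applies.
\end{proof}

In particular, for two-sided recovery the closed formula \eqref{eq:L} satisfies
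Theorem~\ref{thm:stable}(ii) with $M=\sqrt2$. No stability is claimed for
extrapolation, where noise is amplified exponentially \cite{Landau}.

\begin{corollary}[Inside and outside Landau's range]\label{cor:rates}
Fix $0<\delta<\pi$ and put $s=\sin(\delta/2)$, $c=\cos(\delta/2)$ and
$\eta=2|y|/N$.
\begin{enumerate}
\item[(i)] Let $\eta_0<1/s$ and $D=\sqrt{1-\eta^2s^2}$. Uniformly for
$\eta\le\eta_0$,
\[
R_{N,\delta}(y)^2=\gamma_NP(y)^2\,\frac{s\,B^{2N}}{ND^2}
\bigl(1+O(1/N)\bigr),\qquad
B=\frac s{D+c}\Bigl(\frac{D+\eta c}{1+\eta}\Bigr)^{\eta}.
\]
\item[(ii)] If $y=y_N\in\Lambda$ and $\eta\to\eta_1\in(1/s,\infty)$ as
$N\to\infty$, then
\[
R_{N,\delta}(y)^2\to\frac2\pi\arccos\frac c{\sqrt{1-\eta_1^{-2}}}>0 .
\]
Thus \eqref{eq:landau} fails for every $\eta_0>\csc(\delta_0/2)$.
\end{enumerate}
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:line} it suffices to treat
$H_{N,\delta}(y)^2=\gamma_NP(y)^2S_\delta(y,y)$. By symmetry and continuity we
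may take $y>0$.

(i) Regard $s,c,D,B$ as functions of the bandwidth $t\in(0,\delta]$. Then
$B\sim t/4$ at $0$, and differentiation gives $(\log B)'=D/(2s)$. Write
$F_y+iG_y=me^{i\beta/2}$ with $m>0$ and $\beta(0)=0$, and let
$\beta_*=\arcsin(\eta s)$. By \eqref{eq:FG},
\[
\beta'=2U(\sin\beta_*-\sin\beta),\qquad
\Bigl(\log\frac{\mu m^2}{B^{2N}}\Bigr)'=2U(\cos\beta-\cos\beta_*)
=\beta'\tan\frac{\beta+\beta_*}2 .
\]
Near $0$ we have $\beta\sim2yt/(2N+1)$ and $\beta_*\sim yt/N$, so
$0<\beta<\beta_*$. This persists, because $\beta'>0$ while it holds and
$\beta'=0<\beta_*'$ at a crossing. Since $2U\ge N$, there are $C_1,c_1>0$,
depending only on $\delta$ and $\eta_0$, with
$(\beta_*-\beta)'\le C_1-c_1N(\beta_*-\beta)$. Hence $\beta_*-\beta=O(1/N)$.
Integrating $\beta'(\tan\beta+O(1/N))$ now gives
$\mu m^2=B^{2N}D^{-1}(1+O(1/N))$. Finally,
\[
\int_0^\delta\frac{B^{2N}}D\,dt
=\frac{sB^{2N}}{ND^2}\Big|_{t=\delta}
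-\frac1N\int_0^\delta B^{2N}\Bigl(\frac s{D^2}\Bigr)'dt,
\]
and the last term is $O(1/N)$ times the left side.

(ii) Write $2y=N+\frac12+k$. By \eqref{eq:eig},
\[
H_{N,\delta}(y)^2=\frac2{w(y)}\,\frac{S_\delta(y,y)}{S_{2\pi}(y,y)},
\]
and $w(y)\to1$. Put $u=\cos(t/2)$. By Euler's transformation, $\mu F_y^2\,dt$ is
a multiple of the probability measure $p_k(u)^2(1-u)^{N-1/2}(1+u)^{N+1/2}du$,
where $p_k$ is the orthonormal Jacobi polynomial. By Lemma~\ref{lem:hyp},
$\mu G_y^2\,dt$ is the reflection of $\mu F_y^2\,dt$ under $u\mapsto-u$. The
moments of the probability measure are the $(k,k)$ entries of the powers of the
Jacobi matrix. Its diagonal and off-diagonal entries are
\[
\frac N{2(j+N)(j+N+1)}\qquad\text{and}\qquad\frac{\sqrt{j(j+2N)}}{2(j+N)} .
\]
For $j=k+O(1)$ they tend to $0$ and $r/2$, where $r=(1-\eta_1^{-2})^{1/2}>c$.
So both normalized measures converge weakly to the arcsine law on $[-r,r]$. That
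law gives the set $\{u>c\}$ the mass $\frac1\pi\arccos(c/r)$.
\end{proof}

\section{Optimal recovery from one-sided samples}

The one-step prediction error $\rho^-_{n,\delta}(1)$ is classical
\cite{Slepian,Widom}. The Krein system shows that it is also the uniform error
on $[0,1]$, and the best constants follow.

\begin{theorem}[Best constants for one-sided recovery]\label{thm:one}
Let $0<\delta<\pi$. Then $\rho^-_{n,\delta}=\rho^-_{n,\delta}(1)$ for every
$n\ge1$, and $\rho^-_{n,\delta}/\sin^{n+1/2}(\delta/2)$ increases strictly to
$1$ as $n\to\infty$. Moreover,
\[
1<\frac{\rho^-_{n,\delta}}{\sqrt{\delta/\pi}\,\sin^n(\delta/2)}
<\sqrt{\frac\pi2},
\]
and neither constant can be improved.
\end{theorem}

\begin{proof}
Let $N=n$ and $\frac{N-1}2<y\le y_1=\frac{N+1}2$. By \eqref{eq:krein} and
\eqref{eq:small}, $z_y$ does not vanish, and $z_y=i^N|z_y|e^{i\beta_y/2}$ with
\[
\beta_y(0+)=0,\qquad\beta_y'=2y-2V\sin\beta_y,\qquad
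(\log|z_y|)'=V\cos\beta_y .
\]
Let $y<y_1$, and let $g$ be $\beta_y$ or $\beta_{y_1}-\beta_y$. Then $g(0+)=0$,
and $g'+pg$ is a positive constant for some continuous $p$ that is positive near
$0$. So $g\exp\int_1^tp$ increases from the limit $0$, and $g>0$. By
\eqref{eq:zeta}, $\beta_{y_1}\equiv t-\theta\pmod{2\pi}$ with $|t-\theta|<\pi$,
so $\beta_{y_1}$ never equals $\pi$ on $(0,\pi)$. Thus
$0<\beta_y<\beta_{y_1}<\pi$, and $|z_y|/|z_{y_1}|$ increases in $t$. By
\eqref{eq:int}, the ratio $R_{N,\delta}(y)/R_{N,\delta}(y_1)$ increases in
$\delta$. At $\delta=\pi$ it is at most $1$, because
$R_{N,\pi}(y)\le1=R_{N,\pi}(y_1)$. This proves
$\rho^-_{n,\delta}=\rho^-_{n,\delta}(1)$.

As in \cite[Lemma~3.3]{HZ}, the Szeg\H o recursion gives
\[
\rho^-_{n,\delta}(1)^2=\frac\delta\pi\prod_{k=1}^n
\bigl(1-|\Phi_{k,\delta}(0)|^2\bigr).
\]
By \eqref{eq:magnus} each factor exceeds $s^2=\sin^2(\delta/2)$. Hence
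$\rho^-_{n,\delta}/s^n$ exceeds $\sqrt{\delta/\pi}$ and increases strictly. Its
limit can be read from \cite{Widom}, or from Corollary~\ref{cor:rates}(i) with
$\eta=1+1/N$ as follows. At $\eta=1$ we have $D=c$, $B=s/2$ and
$\partial_\eta\log B=-\frac12\int_0^\delta\tan(t/2)\,dt=\log c$. Therefore
$B^{2N}\sim c^2(s/2)^{2N}$. Also $\gamma_NP(y_1)^2=\gamma_N(N!)^2\sim4^NN$. So
$(\rho^-_{n,\delta})^2\sim s^{2n+1}$.

The ratio in the theorem thus increases with $n$ to $\sqrt{\pi s/\delta}$. This
limit is less than $\sqrt{\pi/2}$. It tends to $\sqrt{\pi/2}$ as
$\delta\downarrow0$ and to $1$ as $\delta\uparrow\pi$, so both constants are
best possible.
\end{proof}

\end{document}
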